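\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\Large\bf Complete Gauge-Yukawa Unification to All Orders\\[1mm]
without a Covering GUT}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\sc\large Abstract}\newline
We give necessary and sufficient conditions for renormalization group
invariant relations to fix all couplings of a non-finite supersymmetric
theory with a product gauge group as unique power series in one of them. We
assume diagonal anomalous dimensions and independent Yukawa couplings. If any
one-loop gauge $\beta$-function is nonzero, the series is either absent or
not unique, and for the known Pati-Salam solutions it fails at two loops. If
all of them vanish, the lowest order ratios minimize a strictly convex
function and attract every weakly coupled trajectory in the infrared. When
positive, they extend uniquely to all orders unless one of finitely many
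exponents is an integer. We construct an asymptotically non-free
three-generation model based on $SU(4)\times SU(2)^5$ in which six gauge and
twelve Yukawa couplings are reduced to one in this way, and compute the first
corrections. A leading-logarithm estimate gives the strong coupling and the
top Yukawa coupling within about $5\%$ of their measured values.

\section{Introduction}

The gauge and Yukawa couplings of the standard model are measured rather than
understood, and any relation among them is a clue to the theory behind it.
Grand Unified Theories (GUTs) \cite{gut} relate the gauge couplings to one
another by a symmetry, and likewise some of the Yukawa couplings, but they
leave the two sets unconnected.

A connection is provided by the reduction of couplings \cite{zim,oz}, in which
renormalization group invariant (RGI) relations express all couplings as power
series in a single one. The power series requirement is essential, because the
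general RGI relation contains one integration constant for each coupling that
it eliminates. For simple gauge groups, unique all-order solutions are known
in asymptotically free and in finite supersymmetric theories
\cite{simple,lps}. Ref.~\cite{review} reviews the subject, and
ref.~\cite{reyes} is a recent study.

Much less is known when there are several gauge couplings. Kubo, Mondrag\'on,
Tracas and Zoupanos \cite{kmtz} proposed to unify them by the RGI method
alone, in an asymptotically non-free model with the Pati-Salam group
\cite{ps}. Using one-loop $\beta$-functions, they related nine of its twelve
couplings and treated the other three as perturbations. These relations remain
the reference example of unification without a covering GUT \cite{review}.
They gave $M_t\simeq194$--$198$ GeV, while the present value is
$172.4\pm0.7$ GeV \cite{ahs}. Other work on product groups answers different
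questions. In the finite $SU(N)^k$ models \cite{mmz} the gauge couplings are
equated by a cyclic symmetry. In conformal quiver theories \cite{conf}, and at
the fixed points of ref.~\cite{bl}, they do not run. Infrared fixed ratios
\cite{lr} fix only the asymptotic behavior, and the invariants discussed in
ref.~\cite{krs} have values which the theory leaves free.

In this letter we determine when the program of ref.~\cite{kmtz} can be
carried out uniquely and to all orders. This is never possible if a gauge
coupling runs at one loop. It becomes possible if all gauge couplings start to
run at two loops, and the reduced theory is then asymptotically non-free. We
also give a model of Pati-Salam type in which none of the eighteen couplings
is left unreduced. To our knowledge it is the first three-generation model in
which running gauge couplings, not related by any symmetry, are shown to have
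a unique complete reduction.

Several ingredients have antecedents. For two couplings, logarithms and
undetermined coefficients in the reduction solutions were analyzed by Oehme
and Zimmermann \cite{oz}. A primary $\beta$-function with vanishing lowest
order was considered in ref.~\cite{osz}. The gradient form of the lowest order
flow is well known \cite{grad}, and so is the elimination of Yukawa couplings
along their nullclines \cite{bl}. Our variational argument is of the kind used
for matrix scaling \cite{mo}.

\section{The model}

With a single $SU(2)_L$, three generations and one Higgs bidoublet already
make the one-loop $\beta$-function positive. We therefore distribute the
doublets over several $SU(2)$ factors, as in models with generation-dependent
weak groups \cite{lima}, and take
\begin{equation}
{\cal G}=SU(4)\times SU(2)_L\times SU(2)_{L'}\times SU(2)_R\times
SU(2)_{R'}\times SU(2)_X~.
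\end{equation}
The chiral supermultiplets are the following, where ${\bf 2}_A$ is a doublet
of $SU(2)_A$.
\begin{center}
\begin{tabular}{|ll|ll|ll|}
\hline
$\Psi^{(2)},\Psi^{(3)}$ & $({\bf 4},{\bf 2}_L)$ &
$H$ & $({\bf 4},{\bf 2}_X)$ & $\Omega_L$ & $({\bf 2}_L,{\bf 2}_{L'})$\\
$\bar\Psi^{(2)},\bar\Psi^{(3)}$ & $(\bar{\bf 4},{\bf 2}_R)$ &
$\bar H$ & $(\bar{\bf 4},{\bf 2}_X)$ & $\Omega_R$ & $({\bf 2}_R,{\bf 2}_{R'})$\\
$\Psi^{(1)}$ & $({\bf 4},{\bf 2}_{L'})$ &
$h$ & $({\bf 2}_L,{\bf 2}_R)$ & $\chi_L$ & $({\bf 2}_{L'},{\bf 2}_X)$\\
$\bar\Psi^{(1)}$ & $(\bar{\bf 4},{\bf 2}_{R'})$ &
$f,f'$ & $({\bf 2}_{L'},{\bf 2}_{R'})$ & $\chi_R$ & $({\bf 2}_{R'},{\bf 2}_X)$\\
\hline
\end{tabular}
\end{center}
In addition there are four $SU(4)$ sextets $D_1,\dots,D_4$ and six singlets
$\phi,\phi_\omega$, where $\omega$ runs over
$h,\Omega_L,\Omega_R,\chi_L,\chi_R$. The total Dynkin index is $12$ for
$SU(4)$ and $6$ for each $SU(2)$, so all one-loop gauge $\beta$-functions
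vanish. There are as many ${\bf 4}$'s as $\bar{\bf 4}$'s, and twelve doublets
of each $SU(2)$, so there is no local or global anomaly.

The superpotential is $W=W_Y+W_M$, with
\begin{align}
W_Y={}&g_{33}\bar\Psi^{(3)}\Psi^{(3)}h+g_\Psi\Psi^{(3)}\Psi^{(3)}D_1
+g_{\bar\Psi}\bar\Psi^{(3)}\bar\Psi^{(3)}D_2+g_HHHD_3+g_{\bar H}\bar H\bar HD_3
\nonumber\\
&+g_\phi\,\phi\bar HH+g_f\,\chi_L\chi_Rf+\sum_\omega g_\omega\phi_\omega\det\omega~,
\label{WY}\\
W_M={}&-g_\phi v_H^2\phi-\sum_{\omega=\Omega_L,\Omega_R,\chi_R}
g_\omega v_\omega^2\phi_\omega+m_1D_1D_2+m_2D_4^2+m_3\phi_h^2+m_4\phi_{\chi_L}^2
\nonumber\\
&+m_5\det\chi_L+m_6\det f+m_7\det f'+m_h\det h~.
\end{align}
The sextet couplings are of the type used in ref.~\cite{al}. All dimensional
parameters except $m_h$ are generic and of order $M_{GUT}$.

In the vacuum, let $\Omega_L,\Omega_R,\chi_R$ equal $v_\omega$ times the unit
matrix, let the neutrino components of $H$ and $\bar H$ equal $v_H$, and let
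all other fields vanish. Then all $F$- and $D$-terms are zero, and ${\cal G}$
is broken to $SU(3)_C\times SU(2)\times U(1)_Y$. The triplets in the three
bidoublets and nine components of $H,\bar H$ are eaten. The four remaining
neutral components pair with singlets, and the remaining color triplets of
$H,\bar H$ pair with $D_3$. Only $h$ and the three generations, including
their right-handed neutrinos, stay light. At $M_{GUT}$ we have
$\alpha_t=\alpha_b=\alpha_\tau=|g_{33}|^2/4\pi$ and
\begin{equation}
\alpha_3=\alpha_4~,\quad
\frac1{\alpha_2}=\frac1{\alpha_L}+\frac1{\alpha_{L'}}~,\quad
\frac1{\alpha_1}=\frac2{5\alpha_4}+\frac35\Big(\frac1{\alpha_R}
+\frac1{\alpha_{R'}}+\frac1{\alpha_X}\Big)~.
\label{match}
\end{equation}

We write the $\beta$-functions in a form that applies to a general theory.
The gauge group has $k\ge2$ simple factors $G_A$, of dimension $N_A$ and
adjoint Casimir $C_A$, and $N=\sum_AN_A$. The irreducible supermultiplet $i$
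has $d_i$ components, Casimir $C_A(i)$ and index $T_A(i)=d_iC_A(i)/N_A$. It
occurs $n_{ri}$ times in the $r$-th cubic term of $W$. We assume throughout
that
\begin{itemize}
\item the vectors $n_r=(n_{ri})$ are linearly independent;
\item supermultiplets in the same representation are distinguished by phase
symmetries of the cubic terms.
\end{itemize}
The anomalous dimensions are then diagonal to all orders, and the phases of
the Yukawa couplings can be rotated away.

The superpotential (\ref{WY}) has both properties. Nine of its terms contain a
field that occurs in no other term, and the other three are told apart by
$h,H,\bar H$. The phases of
$\Psi^{(I)},\bar\Psi^{(I)},H,\Omega_{L,R},\chi_{L,R},D_4,f'$ can be chosen
freely, and a generic choice separates all fields in the same representation.

Let $t=\ln\mu^2$ and $a_A=g_A^2/16\pi^2$. If the $r$-th term is written as
$\frac16Y^{ijl}\Phi_i\Phi_j\Phi_l$, let $z_r=\frac16\sum|Y^{ijl}|^2/16\pi^2$.
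For example, $z_{33}=16|g_{33}|^2/16\pi^2$. In a mass-independent scheme
\cite{rge,jjn},
\begin{gather}
\frac{d\ln a_A}{dt}=a_A(b_A+U_A)~,\qquad\frac{d\ln z_r}{dt}=V_r~,\qquad
b_A=\sum_iT_A(i)-3C_A~,\label{flow}\\
U_A=2C_Ab_Aa_A+2P_A+\cdots~,\qquad V_r=\sum_in_{ri}\gamma_i+\cdots~,\nonumber
\end{gather}
where the dots are power series in $(a,z)$ starting at second order, and
\begin{equation}
\gamma_i=\sum_r\frac{n_{ri}z_r}{d_i}-2\sum_AC_A(i)a_A~,\qquad
P_A=-\sum_iT_A(i)\gamma_i~.
\label{gam}
\end{equation}
The symbol $\gamma_i$ will always denote this one-loop anomalous dimension. In
the model, $C({\bf 4})=15/8$, $C({\bf 6})=5/2$ and $C({\bf 2})=3/4$.

\section{Unification to all orders by the RGI method}

Label one gauge factor by $A=0$ and take $\lambda=a_0$ as the primary
coupling. By a {\em complete reduction} we mean a solution of the reduction
equations of the form
\begin{equation}
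a_A=\rho_A\lambda\,e^{\eta_A(\lambda)}~,\qquad
z_r=\sigma_r\lambda\,e^{\zeta_r(\lambda)}~,\qquad\rho_A,\sigma_r>0~.
\label{ansatz}
\end{equation}
Here $\eta_A=\sum_{n\ge1}\eta_A^{(n)}\lambda^n$ and
$\zeta_r=\sum_{n\ge1}\zeta_r^{(n)}\lambda^n$ are formal power series, with
$\rho_0=1$ and $\eta_0=0$. This is the ansatz of refs.~\cite{zim,kmtz}. By
(\ref{flow}), the reduction equations are
\begin{equation}
(1+\lambda\eta_A')(b_0+U_0)=\rho_Ae^{\eta_A}(b_A+U_A)~,\qquad
(1+\lambda\zeta_r')\,\lambda\,(b_0+U_0)=V_r~.
\label{red}
\end{equation}

Suppose first that some $b_A\neq0$. The lowest order of (\ref{red}) requires
$\rho_Ab_A=b_0$ for all $A$, so $b_0\ne0$. The coefficients
$(\eta^{(n)},\zeta^{(n)})$ then obey a linear system whose right-hand side is
known from the lower orders. Its matrix has the form $nb_0{\bf 1}-J$, with $J$
independent of $n$, and its gauge rows read
\begin{equation}
(n-1)\,b_0\,\eta^{(n)}_A=\mbox{lower order quantities}~.
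\label{res}
\end{equation}
The matrix is thus singular for $n=1$, and for only finitely many $n$. Let
$n_*$ be the largest of these integers. Given one solution, we may add any
null vector at order $n_*$ and then solve all later orders. Hence {\em there
is either no complete reduction or a continuum of them}.

At $n=1$, eq.~(\ref{res}) is solvable only if
\begin{equation}
K_A=2C_A\rho_A+\frac2{b_A}P_A(\rho,\sigma)
\end{equation}
is independent of $A$. Otherwise $\eta_A$ contains the term
$(K_A-K_0)\lambda\ln\lambda$. For the undisturbed systems of
ref.~\cite{kmtz}, in the notation used there, eq.~(\ref{gam}) gives
\[
P_{2L}=\tfrac{2683}{15}-8\rho_{33}-30\rho_{GJ}-\tfrac{45}2\rho_G~,\qquad
P_{2R}=P_{2L}+\tfrac{49}3-4\rho_{3\phi}-15\rho_H~,
\]
while $K_{2L}=4+P_{2L}/8$ and $K_{2R}=16/5+P_{2R}/10$. The published ratios
yield $(K_{2L},K_{2R})=(1.03,\,0.26)$ for solution $A$ and $(14.72,\,9.28)$
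for solution $B$. Neither solution continues as a power series.\footnote{We use
the value $b_4=18$ printed in ref.~\cite{kmtz}. Our count of its field content
gives $20$. The general obstruction applies to either value.}

From now on let all $b_A=0$, and define
\begin{equation}
F(a,z)=\frac12\sum_id_i\gamma_i^2~,\qquad
F_r\equiv\frac{\partial F}{\partial z_r}=\sum_in_{ri}\gamma_i~,\qquad
\frac{\partial F}{\partial a_A}=2N_AP_A~.
\end{equation}
The lowest order of (\ref{red}) now requires, at the point $(\rho,\sigma)$,
\begin{equation}
F_r=0~~\mbox{for all}~r~,\qquad\rho_AP_A=\kappa~~\mbox{for all}~A~,
\label{low}
\end{equation}
with a common constant $\kappa$. Euler's identity gives $\kappa=F/N\ge0$, and
the reduced $\beta$-function is
\begin{equation}
d\lambda/dt=2\kappa\lambda^3+O(\lambda^4)~.
\label{run}
\end{equation}
If $\kappa=0$, all $\gamma_i$ vanish. This is the case of finite theories
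\cite{lps,conf}, which we leave aside.

We call a theory {\em non-finite} if the origin is the only common zero of the
$\gamma_i$ with $a,z\ge0$. In such a theory $\kappa>0$. Conversely, a solution
with $\kappa>0$ forces the theory to be non-finite. Indeed, a common zero
$(a^*,z^*)\ge0$ satisfies
\[
0=\sum_id_i\,\gamma_i(\rho,\sigma)\,\gamma_i(a^*,z^*)
=2\kappa\sum_AN_Aa^*_A/\rho_A~,
\]
so $a^*=0$, and then $z^*=0$. For a non-finite theory consider
\begin{equation}
\Phi(a,z)=F(a,z)-2\sum_AN_A\ln a_A~,\qquad a_A>0~,~z_r\ge0~.
\end{equation}
The matrix $M_{rs}=\partial^2F/\partial z_r\partial z_s=\sum_in_{ri}n_{si}/d_i$
is positive definite, because the $n_r$ are independent. Hence $\Phi$ is
strictly convex. It tends to $+\infty$ when some $a_A\to0$, and also at
infinity, where $F$ grows quadratically. It therefore has exactly one minimum.
Eq.~(\ref{low}) says that $(\rho,\sigma)/\sqrt\kappa$ is a stationary point of
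$\Phi$. So (\ref{low}) has at most one positive solution, and it has one
precisely when all $z_r>0$ at the minimum.

We turn to the higher orders. The equations $F_r=0$ define a linear function
$z(a)$, and we set
\begin{equation}
P_A(a,z(a))=\sum_BB_{AB}a_B~,\qquad S_{AB}=\frac{\rho_AB_{AB}\rho_B}\kappa~.
\end{equation}
The matrix $2N_AB_{AB}$ is the Hessian of $F(a,z(a))\ge0$. Therefore $S$ is
diagonalizable, with real nonnegative eigenvalues. By (\ref{low}) the vector
$(1,\dots,1)$ has eigenvalue $1$. Denote the other eigenvalues by
$s_1,\dots,s_{k-1}$.

Suppose that all coefficients below order $n$ are known. At order
$\lambda^{n+1}$, the left-hand side of the second equation in (\ref{red})
contains only known coefficients. Since $M$ is invertible, that equation gives
\[
\sigma_r\zeta_r^{(n)}=z_r(\rho\eta^{(n)})+\mbox{lower order quantities}~,
\]
where $\rho\eta^{(n)}$ has the components $\rho_A\eta_A^{(n)}$. Insert this in
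the first equation at order $\lambda^{n+1}$ and divide by $2\kappa$:
\begin{equation}
(n-1)\eta_A^{(n)}-(S\eta^{(n)})_A+(S\eta^{(n)})_0
=\mbox{lower order quantities}~.
\label{rec}
\end{equation}
The left-hand side is $n-1-S$ acting on vectors modulo $(1,\dots,1)$, so its
determinant is $\prod_j(n-1-s_j)$. If this never vanishes, every order has
exactly one solution. If it vanishes for some $n$, the null vector argument
given above excludes uniqueness. We have proved the following criterion.

\begin{quote}
{\em The theory has exactly one complete reduction, with a reduced
$\beta$-function that is nonzero at one or two loops, if and only if

(a) $b_A=0$ for all $A$;

(b) the theory is non-finite;

(c) all $z_r$ are positive at the minimum of $\Phi$;

(d) none of $s_1,\dots,s_{k-1}$ is an integer.

The reduced theory is then asymptotically non-free.}
\end{quote}

\noindent
Only the $b_A$ and the one-loop anomalous dimensions enter these conditions.
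If (a) and (b) hold, (c) can always be achieved by deleting from $W$ the terms
that vanish at the minimum.

The minimum of $\Phi$ is also selected by the flow. Assume (a) and (b), and
truncate $U_A$ and $V_r$ at any finite order. Then {\em every trajectory with
positive and sufficiently small couplings tends to the origin as
$t\to-\infty$, and its ratios tend to those at the minimum of $\Phi$}.

To prove this, put $\epsilon=\sqrt F$, which by (b) is comparable to the norm
of $(a,z)$, and
\[
u_A=a_A\frac{\partial F}{\partial a_A}~,\quad u=\sum_Au_A~,\quad
Y=\sum_rz_rF_r^2~,\quad Z=\sum_AN_A\Big(\frac{u_A}{N_A}-\frac uN\Big)^2~.
\]
The flow is $d\ln a_A/dt=u_A/N_A+O(\epsilon^3)$ and
$d\ln z_r/dt=F_r+O(\epsilon^2)$, so
\[
\frac{dF}{dt}=Y+Z+\frac{u^2}N+O\Big(\epsilon^2\sum_rz_r|F_r|\Big)+O(\epsilon^5)~.
\]
Since $u=2F-\sum_rz_rF_r$, we may replace $u^2$ by $2Fu$ or by $4F^2$ within
the first error term. By the Cauchy-Schwarz inequality that term is at most
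$Y/2+O(\epsilon^5)$. With $\Lambda=-(2/N)\sum_AN_A\ln(a_A/\epsilon)$, small
$\epsilon$ and a suitable constant $C$, it follows that
\begin{equation}
\frac{d\epsilon}{dt}\ge\frac{\epsilon^3}N~,\qquad
\frac d{dt}(\Lambda+C\epsilon)\ge\frac{Y/2+Z}{\epsilon^2}~.
\end{equation}
Thus $\epsilon\to0$ in the infrared, and $\Lambda$ stays bounded above. Each
$a_A/\epsilon$ is bounded above, so $\Lambda$ is also bounded below and each
$a_A/\epsilon$ stays away from zero. The ratios $\xi=(a,z)/\lambda$ therefore
stay in a compact set, and
\begin{equation}
\int_{-\infty}\big[\lambda Y(\xi)+\lambda^2Z(\xi)\big]dt<\infty~,\qquad
\int_{-\infty}\lambda^2dt=\infty~.
\label{int}
\end{equation}
The second integral diverges because $\ln\lambda\to-\infty$ at a rate
$O(\lambda^2)$. The point $\xi$ moves with speed $O(\lambda)$, and its gauge
components move with speed $O(\lambda^2)$.

Let $\xi_*$ be an infrared limit point. If $Y(\xi_*)>0$, take a ball around
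$\xi_*$ on which $Y$ has a positive lower bound. By (\ref{int}) the trajectory
cannot remain in it, so it passes infinitely often from near $\xi_*$ to the
boundary. Each passage adds at least a fixed amount to the first integral,
which is impossible. Hence $Y=0$ at all limit points.

For given $a$, the equation $Y=0$ has finitely many solutions, at most one for
each set of vanishing $z_r$. If $Z(\xi_*)>0$, take a closed ball on which
$Z>0$ and which contains no other zero of $Y$ with the gauge components of
$\xi_*$. Late passages from near $\xi_*$ to its boundary end near zeros of
$Y$, so they move the gauge components by at least a fixed distance. This
again contradicts (\ref{int}).

Every limit point thus has $Y=Z=0$. After rescaling, it is the stationary
point of $\Phi$ on one of the faces of the domain $z\ge0$. There are finitely
many such points and the limit set is connected, so $\xi$ converges. If
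$F_r<0$ at the limit, $z_r$ would grow towards the infrared, contrary to
$z_r\to0$. Hence $F_r\ge0$ and $z_rF_r=0$ for all $r$. These conditions
single out the minimum of the convex function $\Phi$, which ends the proof.

We now apply the criterion to our model, with $\lambda=a_4$. Condition (a)
holds by construction. For (b), suppose that all $\gamma_i$ vanish. The first
two generations force all $a_A$ except $a_X$ to vanish. The fields $\phi$ and
$D_3$ then give $z_\phi=z_H=z_{\bar H}=0$, and $H$ gives $a_X=0$. With $a=0$,
all $z_r$ vanish.

\medskip\noindent
(i) Yukawa-Higgs sector

\noindent
The twelve linear equations $F_r=0$ split into small blocks, and their
solution is
\begin{align}
z_{33}&=6(a_L+a_R)-10a_4~,& z_\Psi&=\tfrac{45}2a_4+\tfrac94(a_L-a_R)~,\nonumber\\
z_h&=\tfrac52a_4~,& z_{\Omega_L}&=\tfrac32(a_L+a_{L'})~,\nonumber\\
z_H&=z_{\bar H}=15a_4+\tfrac{36}{11}a_X~,& z_\phi&=\tfrac{12}{11}a_X~,\label{yuk}\\
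z_f&=\tfrac92(a_{L'}+a_{R'})+3a_X~,&
z_{\chi_L}&=\tfrac38(2a_X+a_{L'}-3a_{R'})~.\nonumber
\end{align}
Here and below the omitted formulae follow from the reflection
$L\leftrightarrow R$, $L'\leftrightarrow R'$. Writing
$p_i(a)=-\gamma_i(a,z(a))$, we have
\begin{gather}
p_{\Psi^{(3)}}=\tfrac3{16}(a_L-a_R)-\tfrac58a_4~,\qquad p_h=\tfrac54a_4~,\qquad
p_H=p_{\bar H}=\tfrac6{11}a_X~,\nonumber\\
p_{\Omega_L}=\tfrac12z_{\Omega_L}~,\qquad p_{\chi_L}=\tfrac12z_{\chi_L}~.
\end{gather}
The $p_i$ of the other fields in $W_Y$ follow from $\sum_in_{ri}p_i=0$. Those
of the fields absent from $W_Y$ are given directly by (\ref{gam}).

\medskip\noindent
(ii) Gauge sector

\noindent
Summing $T_A(i)p_i$, we obtain the matrix $B$:
\begin{align}
P_4&=\tfrac{85}4a_4+\tfrac32(a_L+a_R+a_{L'}+a_{R'})~,\nonumber\\
P_L&=\tfrac{15}2a_4+\tfrac{33}8a_L-\tfrac38a_R+\tfrac34a_{L'}~,\nonumber\\
P_{L'}&=\tfrac{15}2a_4+\tfrac34a_L+\tfrac{93}{16}a_{L'}+\tfrac{21}{16}a_{R'}
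-\tfrac38a_X~,\label{B}\\
P_X&=\tfrac{129}{44}a_X-\tfrac38(a_{L'}+a_{R'})~.\nonumber
\end{align}
Since (\ref{low}) has at most one positive solution, it suffices to find one
with $\rho_L=\rho_R=x$, $\rho_{L'}=\rho_{R'}=w$ and $\rho_X=v$. Then
$\kappa=\frac{85}4+3x+3w$, and the equations are
\begin{align}
x\big(\tfrac{15}2+\tfrac{15}4x+\tfrac34w\big)-\kappa&=0~,\nonumber\\
w\big(\tfrac{15}2+\tfrac34x+\tfrac{57}8w-\tfrac38v\big)-\kappa&=0~,\label{alg}\\
v\big(\tfrac{129}{44}v-\tfrac34w\big)-\kappa&=0~.\nonumber
\end{align}
At the point
\begin{equation}
x=1.987~,\qquad w=1.654~,\qquad v=3.531~,\qquad\kappa=32.173~,
\label{sol}
\end{equation}
the three left-hand sides are smaller than $0.0015$ in magnitude. On the cube
of half-width $2\times10^{-4}$ around it, their gradients are within $0.1$ per
entry of $(20.6,-1.5,0)$, $(-1.8,28.2,-0.6)$ and $(-3,-5.6,19.5)$. Each
diagonal entry exceeds the sum of the other magnitudes in its row by more than
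$10$. Each left-hand side therefore has opposite signs on the corresponding
pair of faces, and by the Poincar\'e-Miranda theorem the cube contains an
exact solution. All the couplings (\ref{yuk}) are positive there, because
$12x>10$ and $v>w$. This proves (c).

For (d) we exclude $s_j=0$, $s_j\ge2$ and $s_j=1$ in turn.

If $F(a,z(a))=0$ for real $a$, then all $p_i$ vanish. Those of $D_4$, $H$ and
the first two generations give $a=0$. So $B$ is nonsingular and $s_j\neq0$.

The negative entries of $S$ are $S_{LR}=S_{RL}\simeq-0.046$ and the four
entries $\simeq-0.068$ that connect $X$ with $L'$ and $R'$. Every row sums to
one, so the absolute row sums are below $1.3$. Hence $s_j<1.3$.

Finally, let $S\eta=\eta$, that is, $\sum_BS_{AB}(\eta_B-\eta_A)=0$. The parts
of $\eta$ that are even and odd under the reflection can be treated
separately. For even $\eta$, the row $X$ gives $\eta_X=\eta_{L'}$, and all
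negative entries drop out. Each of $\eta_4,\eta_L,\eta_{L'}$ is then an
average of the other two with positive weights, so $\eta$ is constant. On odd
vectors $S$ acts as
\[
\frac1\kappa\begin{pmatrix}\frac92x^2&\frac34xw\\[1mm]
\frac34xw&\frac92w^2\end{pmatrix}~,
\]
whose row sums, $0.63$ and $0.46$, are below one. The eigenvalue $1$ of $S$ is
therefore simple, and (d) holds. Thus {\em all eighteen couplings of the model
are nonvanishing, uniquely determined power series in $\alpha_4$, to all
orders}.

\medskip\noindent
(iii) First corrections

\noindent
For $b_A=0$ the two-loop anomalous dimension \cite{rge,jjn} is
\[
\gamma_i^{(2)}=-\sum_r\frac{n_{ri}z_r}{d_i}(F_r-\gamma_i)
-2\gamma_i\sum_AC_A(i)a_A~,
\]
which reduces to $\gamma_i^2$ when all $F_r=0$. We work in a scheme in which
the NSVZ formula \cite{nsvz} holds,
\[
U_A=-\frac{2\sum_iT_A(i)\,(\gamma_i+\gamma_i^{(2)}+\cdots)}{1-2C_Aa_A}~.
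\]
Write $a=\rho\lambda+\delta\lambda^2+\cdots$ and
$z=z(a)+\theta\lambda^2+\cdots$. To second order,
\[
-\gamma_i-\gamma_i^{(2)}=p_i(a)+q_i\lambda^2~,\qquad
q_i=-p_i(\rho)^2-\sum_rn_{ri}\theta_r/d_i~.
\]
The Yukawa equations in (\ref{red}) become $\sum_in_{ri}q_i=-2\kappa$. They
give $\theta_{33}=75/8$ and, with $p_i=p_i(\rho)$,
\[
q_{\Psi^{(3)}}=\tfrac{25}{128}-\tfrac34\kappa~,\quad
q_H=\tfrac{10}{11}p_H^2-\tfrac7{11}\kappa~,\quad
q_\Omega=\tfrac12p_\Omega^2-\tfrac12\kappa~,\quad
q_\chi=\tfrac54p_\chi^2-\tfrac34\kappa~.
\]
The same equations fix $q_i$ for the other fields in $W_Y$, and $q_i=-p_i^2$
for the rest. The sums $Q_A=\sum_iT_A(i)q_i$ are
\[
(Q_4,Q_L,Q_{L'},Q_X)\simeq-(338.4,\,167.3,\,155.5,\,115.4)~.
\]
The gauge equations require $\rho_A[(B\delta)_A+Q_A+2C_A\kappa]$ to be
independent of $A$. With $\delta_4=0$ this reads
\begin{align*}
4.45\,\delta_L-1.51\,\delta_{L'}&\simeq-4.3~,\\
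-1.76\,\delta_L+8.78\,\delta_{L'}-0.62\,\delta_X&\simeq-36.7~,\\
-3\,\delta_L-5.65\,\delta_{L'}+10.35\,\delta_X&\simeq-127.9~.
\end{align*}
Hence, with $\lambda=\alpha_4/4\pi$,
\begin{align}
\alpha_{L,R}/\alpha_4&\simeq1.987-3.0\,\lambda+\cdots~,&
\alpha_{L',R'}/\alpha_4&\simeq1.654-5.9\,\lambda+\cdots~,\nonumber\\
\alpha_X/\alpha_4&\simeq3.531-16.5\,\lambda+\cdots~,&
|g_{33}|^2/g_4^2&\simeq0.865-1.7\,\lambda+\cdots~.
\label{final}
\end{align}
For $\alpha_4\simeq1/25$ each of these corrections is below $2\%$.

\section{Results and discussions}

In a mass-independent scheme, neither $W_M$ nor soft supersymmetry breaking
affects (\ref{final}). Together with (\ref{match}), it gives the boundary
conditions at $M_{GUT}$:
\begin{equation}
\frac1{\alpha_2}=\frac{1.1079}{\alpha_3}+0.23~,\quad
\frac1{\alpha_1}=\frac{1.2346}{\alpha_3}+0.20~,\quad
\frac{\alpha_{t,b,\tau}}{\alpha_3}=0.865-0.13\,\alpha_3~.
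\label{bc}
\end{equation}
The last term in each relation is the first correction. The ratio
$\alpha_t/\alpha_3$ is about four times smaller than in ref.~\cite{kmtz}.

We compare (\ref{bc}) with experiment in the leading-logarithm approximation.
With $\ell=\ln\mu/2\pi$, the one-loop equations are
$d\alpha_i^{-1}/d\ell=-\hat b_i$ and
$d\ln\alpha_t/d\ell=c\,\alpha_t-\sum_ic_i\alpha_i$, so that
\begin{equation}
\alpha_t(\ell)=\frac{\alpha_t(\ell_0)\,E(\ell)}
{1+c\,\alpha_t(\ell_0)\int_\ell^{\ell_0}E\,d\ell'}~,\qquad
E(\ell)=\prod_i\Big[\frac{\alpha_i(\ell_0)}{\alpha_i(\ell)}\Big]^{c_i/\hat b_i}~.
\end{equation}
Above a common threshold $M_{SUSY}=3$ TeV we use
$\hat b_i=(\frac{33}5,1,-3)$, $c_i=(\frac{13}{15},3,\frac{16}3)$ and $c=7$.
This approximates $\alpha_b$ by $\alpha_t$ and leaves out the neutrino Yukawa
coupling. Below $M_{SUSY}$ we take $\sin\beta\simeq1$ and the standard model
values $\hat b_i=(\frac{41}{10},-\frac{19}6,-7)$,
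$c_i=(\frac{17}{20},\frac94,8)$ and $c=\frac92$. The inputs
$\alpha_1^{-1}(M_Z)=59.07$ and $\alpha_2^{-1}(M_Z)=29.655$ \cite{ahs} fix
$M_{GUT}$ and $\alpha_3(M_{GUT})$. Evaluating the integrals by Simpson's rule,
we obtain table 1.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $\alpha_3^{-1}(M_{GUT})$ & $M_{GUT}$ [GeV] & $\alpha_3(M_Z)$ &
$g_t(M_{SUSY})$ & $g_t(M_Z)$\\ \hline
lowest order & $24.8$ & $2.0\times10^{14}$ & $0.111$ & $0.83$ & $0.96$\\ \hline
corrected & $24.6$ & $2.2\times10^{14}$ & $0.115$ & $0.83$ & $0.97$\\ \hline
experiment & & & $0.117$ & & $0.967$\\ \hline
\end{tabular}

\medskip
{\bf Table 1}. Leading-logarithm estimates from eq.~(\ref{bc}), without and
with the first corrections. The last row gives the six-flavor
$\overline{\rm MS}$ values of ref.~\cite{ahs}.
\end{center}

Both couplings come out within about $5\%$ of the measured ones, whereas the
top mass of ref.~\cite{kmtz} is $12$--$15\%$ too high. The table omits
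two-loop running and the threshold corrections at $M_{SUSY}$ and $M_{GUT}$. In
ordinary supersymmetric GUTs these change $\alpha_3(M_Z)$ by roughly $10\%$
and $g_t$ by a few percent, so no closer agreement should be read into it. We
also chose the field content and $W_Y$ with the measured couplings in mind.
The table shows that a unique all-order reduction can be compatible with them,
with no dimensionless coupling left to adjust, but it is not an independent
prediction.

The model is not a complete theory of flavor. The masses of the first two
generations and of the right-handed neutrinos require further interactions,
such as operators of higher dimension, which we have not specified. The bottom
mass depends on large supersymmetric threshold corrections, as in any model
with $\alpha_t=\alpha_b=\alpha_\tau$. The results of section 3 do not depend
on these low energy questions. As usual in the RGI method, the all-order
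series are formal, and their convergence is not claimed.

Above $M_{GUT}$, eq.~(\ref{run}) shows that $\lambda^{-2}\simeq10^5$ decreases
by only $8\kappa\simeq257$ per unit of $\ln\mu$. Although the model is
asymptotically non-free, its couplings grow by less than $2\%$ up to the
Planck scale. For the same reason the infrared attraction of the gauge ratios
is too slow to act over this range. The relations (\ref{final}) are to be
imposed as the reduction principle, which here determines them uniquely.

\begin{thebibliography}{99}\small
\bibitem{gut} H. Georgi and S.L. Glashow, Phys. Rev. Lett. {\bf 32} (1974) 438.
\bibitem{zim} W. Zimmermann, Commun. Math. Phys. {\bf 97} (1985) 211.
\bibitem{oz} R. Oehme and W. Zimmermann, Commun. Math. Phys. {\bf 97} (1985) 569.
\bibitem{simple} D. Kapetanakis, M. Mondrag\'on and G. Zoupanos, Z. Phys.
{\bf C60} (1993) 181; J. Kubo, M. Mondrag\'on and G. Zoupanos, Nucl. Phys.
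{\bf B424} (1994) 291.
\bibitem{lps} C. Lucchesi, O. Piguet and K. Sibold, Helv. Phys. Acta {\bf 61}
(1988) 321.
\bibitem{review} S. Heinemeyer, M. Mondrag\'on, N. Tracas and G. Zoupanos,
Phys. Rep. {\bf 814} (2019) 1, arXiv:1904.00410.
\bibitem{reyes} L.E. Reyes Rodr\'{\i}guez and M. Mondrag\'on, arXiv:2605.04378.
\bibitem{kmtz} J. Kubo, M. Mondrag\'on, N.D. Tracas and G. Zoupanos, Phys.
Lett. {\bf B342} (1995) 155, hep-th/9409003.
\bibitem{ps} J.C. Pati and A. Salam, Phys. Rev. {\bf D10} (1974) 275.
\bibitem{ahs} S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312.
\bibitem{mmz} E. Ma, M. Mondrag\'on and G. Zoupanos, JHEP {\bf 12} (2004) 026,
hep-ph/0407236.
\bibitem{conf} R.G. Leigh and M.J. Strassler, Nucl. Phys. {\bf B447} (1995)
95; A. Lawrence, N. Nekrasov and C. Vafa, Nucl. Phys. {\bf B533} (1998) 199.
\bibitem{bl} A.D. Bond and D.F. Litim, Phys. Rev. Lett. {\bf 119} (2017)
211601; see also {\em Fixed points of semi-simple supersymmetric gauge
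theories}, arXiv:2511.02804.
\bibitem{lr} M. Lanzagorta and G.G. Ross, Phys. Lett. {\bf B349} (1995) 319.
\bibitem{krs} K.D. Krylov, D.M. Rystsov and K.V. Stepanyantz, arXiv:2604.23329.
\bibitem{osz} R. Oehme, K. Sibold and W. Zimmermann, Phys. Lett. {\bf B147}
(1984) 115.
\bibitem{grad} I. Jack and H. Osborn, Nucl. Phys. {\bf B343} (1990) 647;
D. Green, Z. Komargodski, N. Seiberg, Y. Tachikawa and B. Wecht, JHEP
{\bf 06} (2010) 106.
\bibitem{mo} A.W. Marshall and I. Olkin, Numer. Math. {\bf 12} (1968) 83.
\bibitem{lima} X. Li and E. Ma, Phys. Rev. Lett. {\bf 47} (1981) 1788;
M. Bordone, C. Cornella, J. Fuentes-Mart\'{\i}n and G. Isidori, Phys. Lett.
{\bf B779} (2018) 317.
\bibitem{al} I. Antoniadis and G.K. Leontaris, Phys. Lett. {\bf B216} (1989) 333.
\bibitem{rge} S.P. Martin and M.T. Vaughn, Phys. Rev. {\bf D50} (1994) 2282.
\bibitem{jjn} I. Jack, D.R.T. Jones and C.G. North, Phys. Lett. {\bf B386}
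(1996) 138, hep-ph/9606323.
\bibitem{nsvz} V.A. Novikov, M.A. Shifman, A.I. Vainshtein and V.I. Zakharov,
Phys. Lett. {\bf B166} (1986) 329; D. Korneev, D. Plotnikov, K. Stepanyantz
and N. Tereshina, JHEP {\bf 10} (2021) 046, arXiv:2108.05026.
\end{thebibliography}

\end{document}
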